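# A short proof of the Hanin–Nica log-normal law for products of many large random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanin and Nica proved that the norm of a product of many large random matrices, applied to a fixed vector, is approximately log-normal, both in moments and in Kolmogorov–Smirnov distance. They proved the first statement by path counting and the second by a quantitative martingale central limit theorem. We derive both from a single one-step recursion, using only Taylor's theorem and elementary moment inequalities. The argument needs fewer hypotheses, covers all real moments of nonnegative order, and improves the rate for equal widths from $n^{-1/5}$ to $n^{-1/3}$.

## 1. Introduction

### The theorem

Let $\mu$ be a probability law on $\mathbb R$ with mean $0$, variance $1$ and all moments finite. Write $\mu_4$ for its fourth moment. Fix $p\in(0,1]$, positive integers $d,n_0,\dots,n_d$, and a unit vector $u\in\mathbb R^{n_0}$.

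Let $W_i$ be an $n_i\times n_{i-1}$ matrix with entries of law $\mu$. Let $D_i$ be an $n_i\times n_i$ diagonal matrix with Bernoulli$(p)$ diagonal entries. All these entries are independent. Put

$$
X_i=(pn_{i-1})^{-1/2}D_iW_i,\qquad Z=\frac{n_0}{n_d}\,\|X_d\cdots X_1u\|_2^2,
$$

$$
\beta=\Big(\frac3p-1\Big)\sum_{i=1}^d\frac1{n_i}+\frac{\mu_4-3}{pn_1}\|u\|_4^4,\qquad \varepsilon=\sum_{i=1}^d\frac1{n_i^2}.
$$

Let $G\sim\mathcal N(-\beta/2,\beta)$. Then $\mathbb Ee^{kG}=e^{\binom k2\beta}$, where $\binom k2=k(k-1)/2$ for real $k$. We use the conventions $\log0=-\infty$ and $0^0=1$, and set

$$
\Delta=\sup_{t\in\mathbb R}\big|\mathbb P(\log Z\le t)-\mathbb P(G\le t)\big|.
$$

**Theorem.**

**(a)** *For every real $k\ge0$,*

$$
\Big|\log\mathbb EZ^k-\binom k2\beta\Big|\le C\varepsilon. \tag{1}
$$

*In particular, $\mathbb EZ^k=\mathbb Ee^{kG}+O(\varepsilon/\beta)$, uniformly for $\beta>0$ bounded above.*

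**(b)** *If $\beta>0$, then for every integer $m\ge1$,*

$$
\Delta\le C\Big[\Big(\frac{\varepsilon}{\beta^2}\Big)^{1/5}+\Big(\frac{\varepsilon}{\sqrt\beta}\Big)^{1/2}+\sum_{i=1}^d n_i^{-m}\Big]. \tag{2}
$$

*In particular, $\Delta=O(\varepsilon^{1/5})$, uniformly for $\beta$ bounded away from $0$.*

Here and below, $C$ and $c$ are positive constants that may change from line to line. They depend only on $k$, $m$, the moments of $\mu$, and a positive lower bound for $p$. They never depend on $d$, the $n_i$, $u$ or $\beta$. The same holds for constants in $O(\cdot)$, which may also depend on a bound for $\beta$ when one is assumed.

### Previous results

This is the main theorem of Hanin and Nica [HN, Theorem 1], with (2) corresponding to the refined estimate in [HN, §4]. They also assume that $\mu$ is symmetric and has no atoms. They prove (1) for integers $k$ with $\binom k2<\min_{i\ge1}n_i$. Their proof has two independent parts.

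- **Moments** [HN, §3]. Refining [H], they expand $\mathbb EZ^k$ over $2k$-tuples of paths. They reduce to $k$-tuples by enumerating edge multisets, classify the collisions between paths, and bound the interaction of collisions in adjacent layers.
- **Distribution** [HN, §4]. They truncate the logarithms of the successive norm ratios and centre them to obtain a martingale. They estimate its conditional moments and the fluctuation of its conditional variance, apply Haeusler's martingale central limit theorem [Hae], and then undo the centring and truncation.

I know of no other proof for general $\mu$. For Gaussian $\mu$, rotational invariance makes $Z$ a product of independent variables, and much more is known about Gaussian products [HP, LNR, LDNR]. Later work on non-Gaussian entries addresses other questions, such as the global singular value law [HJ] and Gaussian approximation of networks at fixed depth [GKR].

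### What is new

We deduce both parts from one recursion, Lemma 2. Two choices keep the proof short.

1. We Taylor expand the test function in the one-layer multiplier $R$, rather than in $\log R$. The mean and variance of $R$ are known exactly. No moment of $\log R$ is needed, so nothing has to be truncated or centred, and $R=0$ is allowed.
2. We take the full expectation at every step. The direction of the current vector then enters through a single error term, which is bounded by looking back one layer. This replaces both the path enumeration and the covariance estimates between layers.

Sections 2–4 contain the whole proof, and they quote no limit theorem. Symmetry, the absence of atoms, integrality of $k$ and the condition $\binom k2<\min n_i$ are not used. Section 5 gives the improved rate and clarifies two points about large $\beta$ in [HN].

Some of the ideas are borrowed. The one-layer moment computations, and the case $k=0$ of (5), are those of [HN, §4]; we reprove them. The telescoping in Section 4 is Lindeberg's method [L], in the form given by Trotter [T]. A different layerwise use of that method appears in [GKR]. Viewing depth as the time of a diffusion is familiar from the Gaussian case [LNR].

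## 2. One layer

Write

$$
a=\frac3p-1,\qquad b=\frac{\mu_4-3}{p},\qquad q(x)=\frac{\|x\|_4^4}{\|x\|_2^4}\in[0,1],\qquad q(0)=0.
$$

We use a standard case of the Marcinkiewicz–Zygmund inequality. If $U_1,U_2,\dots$ are i.i.d. and centred, $v$ is a real vector, and $\ell\ge2$ is even, then

$$
\mathbb E\Big(\sum_jv_jU_j\Big)^\ell\le \ell^\ell\,\|v\|_2^\ell\;\mathbb EU_1^\ell. \tag{3}
$$

To see this, expand the power and group the terms by the partition of the $\ell$ factors that records which indices coincide. There are at most $\ell^\ell$ partitions. One with a singleton block contributes zero. By Hölder's inequality, any other contributes at most $\mathbb EU_1^\ell\prod_{B}\sum_j|v_j|^{|B|}\le\mathbb EU_1^\ell\,\|v\|_2^\ell$, where $B$ runs over its blocks.

**Lemma 1.** *Let $(D,W,n)$ be one of the triples $(D_i,W_i,n_i)$, and let $v$ be a deterministic unit vector. Put $x=(pn)^{-1/2}DWv$ and $R=\|x\|_2^2$. Then, for every even $\ell\ge2$,*

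$$
\mathbb ER=1,\qquad \mathbb E(R-1)^2=\frac{a+bq(v)}n,\qquad |\mathbb E(R-1)^3|\le\frac C{n^2},\qquad \mathbb E(R-1)^\ell\le\frac{C_\ell}{n^{\ell/2}}. \tag{4}
$$

*Moreover, for every real $k\ge0$,*

$$
c\le\mathbb ER^k\le C,\qquad \mathbb E\big[R^kq(x)\big]\le\frac Cn\,\mathbb ER^k. \tag{5}
$$

*The constants do not depend on $v$.*

**Proof.** The variable $R$ is the average of the $n$ i.i.d. variables

$$
Y_j=nx_j^2=p^{-1}D_{jj}(Wv)_j^2.
$$

By (3), each moment of $Y_j$ is bounded uniformly in $v$. Also $\mathbb EY_j=1$, and

$$
\mathbb EY_j^2=\frac1p\Big(\mu_4\sum_sv_s^4+3\sum_{s\ne t}v_s^2v_t^2\Big)=1+a+bq(v).
$$

This gives the first two claims in (4). The third follows from $\mathbb E(R-1)^3=n^{-2}\,\mathbb E(Y_1-1)^3$. The fourth is (3), applied to the variables $Y_j-1$ with weights $1/n$.

In particular, each moment of $R$ of nonnegative order is bounded. If $k=0$ or $k\ge1$, then $\mathbb ER^k\ge1$ by Jensen's inequality. If $0<k<1$, Cauchy–Schwarz gives $1=(\mathbb ER)^2\le\mathbb ER^k\,\mathbb ER^{2-k}$, so again $\mathbb ER^k\ge c$.

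Finally, since $1\le2R^2+2(R-1)^2$ and $q\le1$,

$$
q(x)\le2R^2q(x)+2(R-1)^2=\frac2{n^2}\sum_{j=1}^nY_j^2+2(R-1)^2.
$$

The right side has $L^2$ norm at most $C/n$. Cauchy–Schwarz gives $\mathbb E[R^kq(x)]\le C/n$. Since $\mathbb ER^k\ge c$, this proves (5). ∎

## 3. The recursion

Define

$$
x_0=u,\qquad x_i=(pn_i)^{-1/2}D_iW_ix_{i-1},\qquad Z_i=\|x_i\|_2^2,\qquad S_i=\log Z_i.
$$

Thus $Z_0=1$ and $Z_d=Z$. Given $x_{i-1}\ne0$, the vector $x_i/\|x_{i-1}\|_2$ has the law of $x$ in Lemma 1, with $v=x_{i-1}/\|x_{i-1}\|_2$. If $x_{i-1}=0$, then $x_i=0$. Conditioning on $x_{i-1}$ and using (5), we therefore get

$$
c\le\frac{\mathbb EZ_i^k}{\mathbb EZ_{i-1}^k}\le C,\qquad \mathbb E\big[Z_i^kq(x_i)\big]\le\frac C{n_i}\,\mathbb EZ_i^k\qquad(1\le i\le d). \tag{6}
$$

Put

$$
\beta_1=\frac{a+bq(u)}{n_1},\quad \delta_1=\frac1{n_1^2},\qquad\qquad \beta_i=\frac a{n_i},\quad \delta_i=\frac1{n_i^2}+\frac1{n_in_{i-1}}\quad(i\ge2).
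$$

Then $\sum_i\beta_i=\beta$ and $\sum_i\delta_i\le2\varepsilon$. Also $0\le\beta_i\le C/n_i$; note that $\beta_1$ is a variance, by (4).

Let $LF=\frac12(F''-F')$. Functions on $\mathbb R$, such as $F$ and $LF$, are given the value $0$ at $-\infty$.

**Lemma 2.** *Let $k\ge0$, $A\ge0$, and let $m\ge1$ be an integer. Suppose that $F\in C^4(\mathbb R)$ satisfies*

$$
|F(y)|\le e^{ky},\qquad |F^{(j)}(y)|\le Ae^{ky}\qquad(y\in\mathbb R,\ 1\le j\le4).
$$

*Then, for $1\le i\le d$,*

$$
\big|\mathbb EF(S_i)-\mathbb E(F+\beta_iLF)(S_{i-1})\big|\le C\,(A\delta_i+n_i^{-m})\,\mathbb EZ_{i-1}^k. \tag{7}
$$

**Proof.** Condition on $x_{i-1}$, and suppose first that $z=Z_{i-1}>0$. Then $F(S_i)=h(R)$, where $R$ is as in Lemma 1 and

$$
h(r)=F(S_{i-1}+\log r).
$$

By the chain rule, $r^jh^{(j)}(r)$ is a fixed linear combination of $F',\dots,F^{(j)}$, evaluated at $S_{i-1}+\log r$. In particular,

$$
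\tfrac12h''(1)=LF(S_{i-1}),\qquad |h^{(j)}(r)|\le CAz^kr^{k-j}\quad(r>0,\ 1\le j\le4).
$$

Let $T$ be the cubic Taylor polynomial of $h$ at $1$. For every $r\ge0$,

$$
|h(r)-T(r)|\le Cz^k\Big[A(1+r^k)(r-1)^4+(r-1)^{2m}\Big]. \tag{8}
$$

For $r\ge\frac12$, this follows from Lagrange's form of the remainder. For $0\le r<\frac12$, it holds because $|h(r)-h(1)|\le2z^k$, $|T(r)-h(1)|\le CAz^k$ and $|r-1|\ge\frac12$.

Put $r=R$. By Lemma 1 and Cauchy–Schwarz, the right side of (8) has mean at most $Cz^k(An_i^{-2}+n_i^{-m})$. Computing $\mathbb ET(R)$ from (4), we obtain

$$
\mathbb E[F(S_i)\mid x_{i-1}]=F(S_{i-1})+\frac{a+bq(x_{i-1})}{n_i}\,LF(S_{i-1})+O\big((An_i^{-2}+n_i^{-m})Z_{i-1}^k\big).
$$

This also holds when $x_{i-1}=0$, since all the values of $F$ and $LF$ in it are then zero.

Now take expectations. For $i=1$ the result is (7). For $i\ge2$ it remains to bound the term containing $b$. Since $|LF(S_{i-1})|\le AZ_{i-1}^k$, (6) bounds that term by

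$$
\frac{|b|A}{n_i}\,\mathbb E\big[Z_{i-1}^kq(x_{i-1})\big]\le\frac{CA}{n_in_{i-1}}\,\mathbb EZ_{i-1}^k. \qquad ∎
$$

## 4. Proof of the theorem

### (a) Moments

The case $k=0$ is trivial. For $k>0$ take $F(y)=e^{ky}$, so that $F(S_i)=Z_i^k$ and $LF=\binom k2F$. Lemma 2, with $A=\max(1,k^4)$ and $m=2$, gives

$$
\frac{\mathbb EZ_i^k}{\mathbb EZ_{i-1}^k}=1+\binom k2\beta_i+O(\delta_i)=e^{\binom k2\beta_i}+O(\delta_i).
$$

The second equality uses $\beta_i\le C/n_i$. Both the ratio, by (6), and the exponential are at least $c$. The logarithm is Lipschitz on $[c,\infty)$, so

$$
\log\mathbb EZ_i^k-\log\mathbb EZ_{i-1}^k=\binom k2\beta_i+O(\delta_i).
$$

Summing over $i$ proves (1).

If $\beta$ is bounded above, then so is $\varepsilon$, because $\varepsilon\le1+\sum_{i\ge2}n_i^{-1}\le1+\beta/2$. Exponentiating (1) then gives $\mathbb EZ^k-\mathbb Ee^{kG}=O(\varepsilon)=O(\varepsilon/\beta)$.

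### (b) Distribution

Fix a smooth function $\psi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $G_i\sim\mathcal N(-\beta_i/2,\beta_i)$ be independent, so that $G_1+\dots+G_d$ has the law of $G$. For $t\in\mathbb R$ and $\eta>0$, set

$$
F(y)=\psi\Big(\frac{y-t}\eta\Big),\qquad F_i(y)=\mathbb EF(y+G_{i+1}+\dots+G_d)\quad(0\le i\le d).
$$

Each $F_i$ satisfies the hypotheses of Lemma 2 with $k=0$ and $A=C(\eta^{-1}+\eta^{-4})$.

We have $\mathbb EG_i=-\beta_i/2$, while $\mathbb EG_i^2-\beta_i$, $\mathbb EG_i^3$ and $\mathbb EG_i^4$ are all $O(n_i^{-2})$. Taylor's theorem therefore gives, uniformly in $y$,

$$
F_{i-1}(y)=\mathbb EF_i(y+G_i)=(F_i+\beta_iLF_i)(y)+O(An_i^{-2}).
$$

This holds trivially at $y=-\infty$ as well. Comparing with (7) for $F_i$, we get

$$
\big|\mathbb EF_i(S_i)-\mathbb EF_{i-1}(S_{i-1})\big|\le C(A\delta_i+n_i^{-m}). \tag{9}
$$

Since $F_d(S_d)=F(\log Z)$ and $F_0(S_0)=\mathbb EF(G)$, summing over $i$ gives

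$$
|\mathbb EF(\log Z)-\mathbb EF(G)|\le C\Big(A\varepsilon+\sum_in_i^{-m}\Big).
$$

Now $\mathbf 1_{\{y>t+\eta\}}\le F(y)\le\mathbf 1_{\{y>t\}}$, and $G$ falls in any interval of length $\eta$ with probability at most $\eta/\sqrt\beta$. Using the last estimate at the thresholds $t$ and $t-\eta$, we conclude that

$$
\Delta\le\frac\eta{\sqrt\beta}+C\Big(\frac\varepsilon\eta+\frac\varepsilon{\eta^4}+\sum_in_i^{-m}\Big).
$$

Choose $\eta=\theta\sqrt\beta$, where $\theta=(\varepsilon/\beta^2)^{1/5}+(\varepsilon/\sqrt\beta)^{1/2}$. Then each of $\eta/\sqrt\beta$, $\varepsilon/\eta$ and $\varepsilon/\eta^4$ is at most $\theta$. This proves (2).

Finally, let $\beta$ be bounded away from $0$. If $\varepsilon\le1$, then (2) with $m=2$ gives $\Delta=O(\varepsilon^{1/5})$. If $\varepsilon>1$, that bound follows from $\Delta\le1$. The theorem is proved. ∎

## 5. Complements

### A better rate

The Gaussian convolution in $F_i$ provides smoothing that we have not yet used. Exploiting it is a classical device; see [B].

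**Corollary.** *Let $N=\min_{1\le i\le d}n_i$. For $\beta$ bounded away from $0$,*

$$
\Delta=O\big(N^{-1/3}+\varepsilon\big).
$$

*In particular, if $n_1=\dots=n_d=n$ and $d\asymp n$, then $\Delta=O(n^{-1/3})$, whereas $\varepsilon^{1/5}\asymp n^{-1/5}$.*

**Proof.** Take $\eta=N^{-1/3}$ and put $\tau_i=\sum_{s>i}n_s^{-1}$. For $1\le i<d$, the Gaussian in the definition of $F_i$ has variance $a\tau_i\ge\tau_i$. Differentiating either $F$ or the Gaussian density gives

$$
|F_i^{(j)}|\le C(\eta^2+\tau_i)^{-j/2}\qquad(1\le i\le d,\ 1\le j\le4).
$$

So (9) holds with $A$ replaced by $C\big(1+(\eta^2+\tau_i)^{-2}\big)$. Since $\delta_i\le2/(Nn_i)$ and $\tau_{i-1}-\tau_i=1/n_i\le\eta^2$,

$$
\sum_{i=1}^d\frac{\delta_i}{(\eta^2+\tau_i)^2}\le\frac8N\sum_{i=1}^d\int_{\tau_i}^{\tau_{i-1}}\frac{d\tau}{(\eta^2+\tau)^2}\le\frac8{N\eta^2}=8N^{-1/3}.
$$

Summing (9) with $m=2$ and arguing as before gives $\Delta\le\eta/\sqrt\beta+C(\varepsilon+N^{-1/3})$. ∎

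### Two points about large $\beta$

Two auxiliary assertions in [HN] must be read with $\beta$ bounded above. Read that way, both follow from our theorem. The following examples show that the restriction is necessary.

**The additive moment estimate.** In [HN, Theorem 1], the multiplicative estimate (1) and the additive error $O(\varepsilon/\beta)$ appear in one display, with a constant said to be independent of $\beta$. We have proved this independence for (1). It fails for the additive form.

Take Gaussian $\mu$, $p=1$, $k=2$ and all $n_i=n\ge2$. Then

$$
\mathbb EZ^2=(1+2/n)^d,\qquad \mathbb Ee^{2G}=e^{2d/n},\qquad \varepsilon/\beta=1/(2n).
$$

The difference between the two moments is unbounded as $d\to\infty$.

**The last term in (2).** The remark after [HN, Theorem 1] has a further term $\varepsilon/\beta$, and omits $\sum_in_i^{-m}$ when $p=1$. For bounded $\beta$, this version follows from (2) with $m=2$, since $\varepsilon=O(\varepsilon/\beta)$. For unbounded $\beta$ the omission is not valid.

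Choose a bounded, symmetric, atomless $\mu$ of variance $1$ such that $w\sim\mu$ satisfies $\mathbb P(\log w^2\le-t)\ge c/\log t$ for large $t$. Take $p=1$, $n_0=n_1=1$, and $n^2$ further layers of width $n$. Then $\varepsilon=2$ and $\beta\asymp n$, so the bound without that term would be $O(n^{-1/4})$.

However, $Z=w^2Z'$, where $Z'$ is independent of $w$ and has mean $1$. Markov's inequality gives $\mathbb P(\log Z'\le1)\ge\frac12$. Hence, for large $n$,

$$
\mathbb P(\log Z\le-\beta)\ge\frac{c}{\log n},\qquad\text{whereas}\qquad \mathbb P(G\le-\beta)\le e^{-\beta/8}.
$$
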